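\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=75pt]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\title{\bf Surfaces of general type with maximal Picard number\\ from the Noether line to positive signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bin and Lorenzo showed that every admissible pair $(K^2,\chi)$ with $K^2\leq\frac52\chi-11$ is realized by a minimal surface of general type with maximal Picard number. In this note we prove that, for $\chi\geq 235$, every admissible pair with $K^2\leq\frac{97}{12}\chi-60$ is realized by a simply connected surface of this kind, and every admissible pair with $K^2\leq\frac{69}{8}\chi-199$ by a regular one. In particular, simply connected surfaces with maximal Picard number realize all but finitely many admissible pairs with $K^2\leq 8\chi$, and their signature can be arbitrarily large. The surfaces are twisted base changes of four explicit pencils of curves of genus $2$, $4$ and $5$.
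\end{abstract}

{\footnotesize\noindent\textbf{Mathematics Subject Classification:} 14J29, 14C22.\\
\textbf{Key words:} Picard number, Surfaces of general type, Geography, Fibrations.}

\section{Introduction}\label{Intro}

The Picard number $\rho(X)$ of a smooth complex projective surface $X$, that is, the rank of its N\'eron--Severi group, satisfies $\rho(X)\leq h^{1,1}(X)$. When equality holds, one says that $X$ has maximal Picard number. Equality is automatic if $p_g(X)=0$, and it is hard to achieve when $p_g(X)$ is large; see Beauville's survey \cite{Bea}. We are concerned here with the values that $K_X^2$ and $\chi(\OO_X)$ can take on such surfaces.

Following \cite{BL1}, we call a pair of positive integers $(K^2,\chi)$ admissible if $2\chi-6\leq K^2\leq 9\chi$. We say that $X$ \emph{realizes} the pair if $X$ is a smooth minimal surface of general type with $K_X^2=K^2$ and $\chi(\OO_X)=\chi$. Persson \cite{Per} realized the pairs with $K^2=2\chi-6$ and $\chi\not\equiv0\bmod 6$ by surfaces with maximal Picard number. Bin and Lorenzo \cite[Theorem 1]{BL1} did the same for all admissible pairs with $K^2\leq\frac52\chi-11$. Above that line, there are sequences of examples whose slopes $K^2/\chi$ tend to $4$ \cite{Per,BL2}, and there are the genus $2$ fibrations over modular and Shimura curves of Arapura and Solapurkar \cite{AS,Sol}. Our main result is the following:

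\begin{Theorem}\label{Main}
Let $(K^2,\chi)$ be an admissible pair with $\chi\geq235$.
\begin{itemize}
\item[i)] If $K^2\leq\frac{97}{12}\chi-60$, then the pair is realized by a simply connected surface with maximal Picard number.
\item[ii)] If $K^2\leq\frac{69}{8}\chi-199$, then the pair is realized by a surface with $q=0$ and maximal Picard number.
\end{itemize}
\end{Theorem}

The signature of a surface is $K^2-8\chi$, and both $\frac{97}{12}=8.083\ldots$ and $\frac{69}{8}=8.625$ exceed $8$. We know of no earlier simply connected surface of general type with positive signature and maximal Picard number.

\begin{Corollary}\label{Slopes}
All but finitely many admissible pairs with $K^2\leq8\chi$ are realized by simply connected surfaces with maximal Picard number. Every rational number in $[2,\frac{69}{8})$ is the slope of a regular minimal surface of general type with maximal Picard number, which can be taken simply connected if the number is less than $\frac{97}{12}$.
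\end{Corollary}

Closer to the Noether line no assumption on $\chi$ is needed:

\begin{Theorem}\label{GenusTwo}
Every admissible pair with $K^2\leq\max\{3\chi-9,\,6\chi-42\}$ is realized by a simply connected surface with maximal Picard number.
\end{Theorem}

This contains the whole region of \cite[Theorem 1]{BL1}. It also contains the pair $(11,8)$, which was left open in that paper, and so we obtain:

\begin{Corollary}\label{Horikawa}
Every admissible pair with $K^2=2\chi-5$ is realized by a surface with maximal Picard number.
\end{Corollary}

Our constructions do not reach the Bogomolov--Miyaoka--Yau line $K^2=9\chi$; see Remark \ref{Open}.

As in \cite{Per,BL1}, we pull back a very special pencil of curves by a map $\PP^1\to\PP^1$. Those papers use cyclic maps, whereas we use maps with many ramification points of small index, assembled from a few simple pieces. In all our surfaces $H^{1,1}$ is spanned by an ample class and the components of the fibers. This is the mechanism behind Shioda's elliptic modular surfaces \cite{Shi} and the extremal fibrations of \cite{AS,Sol}. Raising the slope by accumulating infinitely near triple points on a branch curve is a classical device, used by Chen \cite{Che} to reach positive signature.

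The choice of the pencils was guided by known Shimura varieties in the Torelli locus. The curves of genus $5$ form the family (39) of Frediani, Ghigi and Penegini \cite{FGP}. The curves of genus $4$ belong to one of the families of Deligne and Mostow \cite{DM}, and they move on a triple cover of the plane closely related to Hirzebruch's example \cite{Hir}. The proofs do not use the theory of Shimura varieties.

Section \ref{Covers} describes the covers of the line and the double covers that we use. Section \ref{Picard} gives a numerical criterion for a fibered surface to have maximal Picard number. The surfaces are constructed in Section \ref{Families}, where Theorems \ref{Main} and \ref{GenusTwo} are proved. Section \ref{Last} contains the proofs of the corollaries and some open questions.

\medskip
\textbf{Notation and conventions.} We work over $\mathbb{C}$. A \emph{fibration} is a relatively minimal morphism $f\colon X\to\PP^1$ from a smooth projective surface, with connected fibers of genus $g\geq2$. If a fiber $F$ has $m(F)$ irreducible components and its support has first Betti number $b_1(F)$, we put
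\[
c(F)=2g-b_1(F),\qquad e(F)=e_{\rm top}(F)+2g-2=c(F)+m(F)-1 .
\]
Both numbers vanish on smooth fibers. We write $c_f=\sum_F c(F)$, $e_f=\sum_F e(F)$ and $\chi_f=\chi(\OO_X)+g-1$. Then $e_{\rm top}(X)=e_f-4(g-1)$, and Noether's formula reads
\begin{equation}\label{Noether}
K_X^2=12\chi_f-e_f-8(g-1).
\end{equation}
The \emph{index} of a point under a map of curves is its ramification index.

\section{Covers of the line and double covers}\label{Covers}

\subsection{Covers of the line}

Let $\Sigma\subset\PP^1$ be a finite set. A \emph{$\Sigma$-cover} is a non-constant morphism $\varphi\colon\PP^1\to\PP^1$ whose critical values lie in $\Sigma$. If $\varphi$ has degree $d$, the Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
\#\varphi^{-1}(\Sigma)=(\#\Sigma-2)d+2 .
\end{equation}
An \emph{arc} will be a simple path in $\PP^1$ that joins two distinct points of $\Sigma$ and contains no other point of $\Sigma$.

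\begin{Lemma}\label{Join}
Let $\varphi_i\colon S_i\to\PP^1$ be $\Sigma$-covers indexed by the vertices of a finite tree. For each edge $ij$ choose an arc, a lift of it to $S_i$ and a lift of it to $S_j$. Assume that the lifts chosen on any one $S_i$ have disjoint interiors. Then there is a $\Sigma$-cover $\varphi$ of degree $\sum\deg\varphi_i$ with the following ramification. The set $\varphi^{-1}(\Sigma)$ is obtained from $\bigsqcup\varphi_i^{-1}(\Sigma)$ by identifying, for each edge, the corresponding endpoints of the two lifts, and the indices of identified points add up.
\end{Lemma}

\begin{proof}
For one edge, cut the two spheres along the two lifts, and glue the left bank of each cut to the right bank of the other. The result is a sphere with a branched covering to $\PP^1$, and the local degrees at the ends of the cuts add up. The remaining lifts survive this operation, so we can proceed one edge at a time. Riemann's existence theorem makes the final covering algebraic.
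\end{proof}

We say that $\varphi$ is obtained by \emph{joining} the $\varphi_i$. The case of a chain of identity maps has a convenient description. A \emph{word} is a sequence $I_1\cdots I_n$ of two-element subsets of $\Sigma$, called letters. A \emph{run} of $s\in\Sigma$ is a maximal string of consecutive letters containing $s$.

\begin{Lemma}\label{Word}
For every word $I_1\cdots I_n$ there is a $\Sigma$-cover of degree $n+1$ whose ramification points over each $s\in\Sigma$ correspond to the runs of $s$, a run of length $l$ giving a point of index $l+1$.
\end{Lemma}

\begin{proof}
Choose successively arcs $\gamma_j$ with set of endpoints $I_j$, so that consecutive arcs have disjoint interiors. The arc $\gamma_1$ is arbitrary. Take copies $S_0,\dots,S_n$ of the identity map and join $S_{j-1}$ to $S_j$ along $\gamma_j$.
\end{proof}

We call $S_0$ and $S_n$ the first and the last sheet. The points of $\Sigma\setminus I_1$ on the first sheet, and those of $\Sigma\setminus I_n$ on the last sheet, are unramified.

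\subsection{Hyperelliptic fibrations}

Let $f\colon X\to\PP^1$ be a fibration birational to a double cover of a geometrically ruled surface, with reduced branch curve. Near a point of the base with local parameter $t$, the double cover has an equation $y^2=G(x,t)$, where $G$ is a binary form of degree $2g+2$ in $x$. We call this equation a \emph{local model}. Local models can be changed by elementary transformations independently at different points of the base.

Let $\delta$ be the order at $t=0$ of the discriminant of $G$, and let $p$ be the sum of the geometric genera of the singularities of the double cover over $t=0$. Thus $p=\sum\binom{\lfloor m_i/2\rfloor}{2}$, where the $m_i$ are the multiplicities of the branch curves in the canonical resolution \cite[III.7, V.22]{BHPV}.

\begin{Lemma}\label{Chi}
We have $\chi_f=\sum\bigl(\frac{g}{8g+4}\,\delta-p\bigr)$, the sum being over the points of the base.
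\end{Lemma}

\begin{proof}
Let $K_{\rm rel}$ be the relative canonical class of the ruled surface and $\Gamma$ a ruling, so that $K_{\rm rel}^2=0$ and $K_{\rm rel}\Gamma=-2$. The branch curve is numerically $2L=-(g+1)K_{\rm rel}+n\Gamma$ for some $n$. Its discriminant has degree $2L(2L+K_{\rm rel})=(4g+2)n$. On the other hand $\chi_f+\sum p=\frac12L(L+K_{\rm rel})=\frac12gn$.
\end{proof}

We denote three germs of curves, in suitable local coordinates, as follows:
\[
U_j:\ x(x^2-t^j)=0,\qquad V_j:\ x^3-t^j=0,\qquad N_j:\ x(x-t^j)=0 .
\]
Their discriminants have orders $3j$, $2j$ and $2j$. A local model has type $kU_j$ if the horizontal part of the branch curve has $k$ germs $U_j$ on the ruling $t=0$ and meets it transversally elsewhere. The types $kV_j$ and $kN_j$ are defined in the same way. A star means that the ruling belongs to the branch curve, which adds $4g+2$ to $\delta$. In genus $5$ we also need the model
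\[
M:\qquad y^2=t(z^6-t^3)(z^6+t^2z^3+t^3).
\]

\begin{Lemma}\label{Table}
The local models below have the stated invariants, where $e$ and $c$ refer to the fiber of the relatively minimal model. The fibers with $c=2g$ are simply connected. The only multiple fiber is that of type $M$.
\[
\begin{array}{|l|c|c|c|c|}
\hline
g=2&\delta&p&e&c\\ \hline
U_j\ (j\leq3)&3j&0&3j&2\\
V_j\ (j\leq5)&2j&0&2j&2\\
U_4,\ V_6&12&1&1&0\\
V_1^*&12&0&12&4\\
2N_j&4j&0&4j&2\\
(2N_j)^*&4j+10&0&4j+10&4\\
(2U_1)^*&16&0&16&4\\
(2U_2)^*&22&2&1&0\\ \hline
\end{array}
\qquad
\begin{array}{|l|c|c|c|c|}
\hline
g=5&\delta&p&e&c\\ \hline
2V_j\ (j\leq5)&4j&0&4j&4\\
2V_6&24&2&2&0\\
(2V_1)^*&26&0&26&10\\
(3U_1)^*&31&0&31&10\\
(3U_2)^*&40&3&10&4\\
3U_3&27&0&27&6\\
3U_4&36&3&3&0\\
M&88&9&4&4\\ \hline
\end{array}
\]
\end{Lemma}

\begin{proof}
Except for $M$, the values of $\delta$ are immediate.

\emph{The rows with $p=0$.} The germs $U_1,U_2,U_3$ give singularities $A_1,D_4,E_7$ on the double cover. The germs $V_1,\dots,V_5$ give a smooth point and singularities $A_2,D_4,E_6,E_8$. When the ruling is added, $U_1$, $V_1$, $N_j$ and a transversal branch give $D_6$, $A_5$, $D_{2j+2}$ and $A_1$ respectively. The canonical class of the double cover is relatively ample, so its minimal resolution is relatively minimal. The fiber of the double cover is irreducible. Hence $m(F)-1$ is the sum of the Milnor numbers, and $b_1(F)$ can be computed before resolving. In the starred cases the support of that fiber is $\PP^1$, so $F$ is simply connected. For $kU_j$ and $kV_j$ it is a cuspidal curve of geometric genus $g-k$, so $c=2k$. For $2N_j$ it is a rational curve with two nodes, so $c=2$.

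\emph{The rows containing $U_4$ or $V_6$.} Each of these germs is a triple point with an infinitely near triple point. It gives a simple elliptic singularity, which is resolved by an elliptic curve of self-intersection $-1$. With $k$ such germs, $F$ is a smooth curve of genus $g-k$ with $k$ elliptic tails.

\emph{The rows $(2U_2)^*$ and $(3U_2)^*$.} Each germ forms an ordinary quadruple point with the ruling. This point contributes $1$ to $p$ and is resolved by an elliptic curve, which has multiplicity $1$ in the fiber. In genus $2$ the curve over the ruling is a $(-1)$-curve, and contracting it leaves two elliptic curves meeting once. In genus $5$ there are also three points $A_1$. The fiber is then a tree formed by a rational $(-3)$-curve, three elliptic curves and three rational $(-2)$-curves.

\emph{The row $M$.} The twelve roots in $z$ have leading terms $\zeta t^{1/2}$ with $\zeta^{12}=1$, so $\delta=66+22$. The branch curve consists of seven smooth branches which are pairwise simply tangent. The multiplicities in the canonical resolution are $7$ and $8$, so $p=3+6$. The substitution $t=a^2$, $z=ax$, $y=a^7w$ gives the smooth family $w^2=(x^6-1)(x^6+ax^3+1)$. The deck transformation $(a,x,w)\mapsto(-a,-x,-w)$ has no fixed point on the curve $w^2=x^{12}-1$. Hence $F$ is twice a smooth curve of genus $3$.
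\end{proof}

\begin{Remark}\label{Twist}
For an equation $y^2=h\,G$ with $h\in\mathbb{C}(\PP^1)^*$, the fiber over a point depends on $h$ only through the parity of the order of $h$ there. These parities can be prescribed at will, provided that the number of odd ones is finite and even.

In genus $2$, a fiber of type $U_2$ or $V_3$ has the same type for both parities. Indeed, multiply $G$ by $t$, substitute $x=tx'$ and remove the factor $t^4$. The three branches through $x=0$ become separated, and the other three form an ordinary triple point at $x'=\infty$. Thus, if such a fiber is present, the parities at the other points are subject to no condition.
\end{Remark}

\section{The Picard number of a fibered surface}\label{Picard}

All the properties required of our surfaces will be checked with the following lemma.

\begin{Lemma}\label{Criterion}
Let $f\colon X\to\PP^1$ be a fibration of genus $g$ with a simply connected fiber.
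\begin{itemize}
\item[i)] We have $q(X)=0$. If $f$ has no multiple fiber, then $X$ is simply connected.
\item[ii)] If $c_f=2\chi_f+2g$, then $X$ has maximal Picard number.
\item[iii)] If $\chi(\OO_X)\geq2$ and $K_X^2\geq(2g-3)^2$, then $X$ is minimal and of general type.
\end{itemize}
\end{Lemma}

\begin{proof}
i) Let $F$ be a general fiber and let $m_1,\dots,m_r$ be the multiplicities of the multiple fibers. There is an exact sequence (see \cite{Xia})
\[
\pi_1(F)\longrightarrow\pi_1(X)\longrightarrow\langle x_1,\dots,x_r\mid x_1^{m_1},\dots,x_r^{m_r},\,x_1\cdots x_r\rangle\longrightarrow1 .
\]
The first map is trivial, because $F$ can be taken inside a neighborhood that retracts onto the simply connected fiber. The group on the right has finite abelianization, and it is trivial if $r=0$.

ii) Take an ample class, a fiber, and all components but one of each reducible fiber. These classes are independent by Zariski's lemma, so $\rho(X)\geq2+\sum(m(F)-1)=2+e_f-c_f$. Since $q(X)=0$,
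\[
h^{1,1}(X)=e_{\rm top}(X)-2\chi(\OO_X)=2+e_f-2\chi_f-2g ,
\]
and the claim follows.

iii) We have $p_g(X)>0$ and $K_X^2>0$, so $X$ is of general type. Suppose that it is not minimal, and let $F_0$ be the image of $F$ in the minimal model $X_0$. No $(-1)$-curve lies in a fiber, so $F_0^2\geq1$ and $0\leq K_{X_0}F_0\leq2g-3$. The Hodge index theorem gives $K_X^2<K_{X_0}^2\leq(2g-3)^2$, a contradiction.
\end{proof}

\section{Families of surfaces with maximal Picard number}\label{Families}

Fibrations of genus $2$ will give Theorem \ref{GenusTwo}. Fibrations of genus $5$ and $4$ will give, respectively, the next two results.

\begin{Theorem}\label{GenusFive}
Let $(K^2,\chi)$ be a pair of positive integers.
\begin{itemize}
\item[i)] If $\frac{11}{2}\chi+72\leq K^2\leq\frac{63}{8}\chi-196$, then the pair is realized by a simply connected surface with maximal Picard number.
\item[ii)] If $\frac{13}{2}\chi+100\leq K^2\leq\frac{69}{8}\chi-199$, then the pair is realized by a surface with $q=0$ and maximal Picard number.
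\end{itemize}
\end{Theorem}

\begin{Theorem}\label{GenusFour}
Every pair of positive integers with $7\chi+10\leq K^2\leq\frac{97}{12}\chi-60$ is realized by a simply connected surface with maximal Picard number.
\end{Theorem}

We first check that these ranges fit together.

\begin{proof}[Proof of Theorem \ref{Main}]
For $\chi\geq235$ we have $\frac{11}{2}\chi+72\leq6\chi-41$ and $7\chi+9\leq\frac{63}{8}\chi-196$. Hence Theorem \ref{GenusTwo} and Theorem \ref{GenusFive}, i) provide simply connected surfaces for all admissible pairs with $K^2\leq7\chi+9$. Theorem \ref{GenusFour} completes the proof of i). Since $\frac{13}{2}\chi+100\leq7\chi+10$, Theorem \ref{GenusFive}, ii) completes the proof of ii).
\end{proof}

\subsection{Fibrations of genus two}

\begin{proof}[Proof of Theorem \ref{GenusTwo}]
We use two pencils.

\medskip
\emph{Case 1: $2\chi-6\leq K^2\leq3\chi-9$.} Let $\Sigma=\{0,1,\infty\}$. Given a $\Sigma$-cover $\varphi$ and a rational function $h$, consider the fibration $f\colon X\to\PP^1$ defined by
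\[
y^2=h\,x(x^2-1)(x^2-\varphi).
\]
Up to a star, a point of index $j$ has type $U_j$ if it lies over $0$ or $\infty$, and type $2N_j$ if it lies over $1$. Here and below, $h$ will have even order outside $\varphi^{-1}(\Sigma)$, so that the remaining fibers are smooth.

Put $k=K^2-2\chi+6$ and write $k=2k'+\eta$ with $\eta\in\{0,1\}$. Then $l=\chi-k-\eta-1$ is at least $1$. Take the word
\[
\bigl(\{0,1\}\{0,\infty\}\{0,\infty\}\{1,\infty\}\bigr)^{k'}\ \{0,1\}^{3\eta}
\]
and append $l$ letters, each equal to $\{0,1\}$ or $\{1,\infty\}$ and different from its predecessor. Lemma \ref{Word} gives a cover $\varphi$ of degree $d=\chi+k$. Its ramification points over $\{0,\infty\}$ are $k$ points of index $4$ and $l$ points of index $2$.

There is a fiber of type $U_2$. By Remark \ref{Twist} we can therefore choose $h$ so that exactly one point is starred, and this point lies over $1$. Lemmas \ref{Chi} and \ref{Table}, together with (\ref{RH}), give
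\[
\chi_f=d+1-k,\qquad e_f=10d+10-11k,\qquad c_f=2(d+2-k)+2=2\chi_f+4 .
\]
Thus $\chi(\OO_X)=\chi$, and $K_X^2=2\chi-6+k$ by (\ref{Noether}). The starred fiber is simply connected and no fiber is multiple, so Lemma \ref{Criterion} applies.

\medskip
\emph{Case 2: $3\chi-8\leq K^2\leq6\chi-42$.} Let $R=x^2-2x-2$ and $\Sigma=\{0,4,\infty\}$, and consider
\[
y^2=h\,R\cdot\bigl(R^2+\varphi\cdot(2x-5)\bigr).
\]
We have $R^2+4(2x-5)=(x-2)^3(x+2)$. So the map $-R^2/(2x-5)$, which has degree $4$, has indices $(2,2)$, $(3,1)$, $(3,1)$ over $0$, $4$, $\infty$. By Riemann--Hurwitz it has no other ramification. Therefore, up to a star, a point of index $j$ of $\varphi$ has type $2U_j$ over $0$ and type $V_j$ over $4$ or $\infty$.

Since $K^2-3\chi+5\geq-3$, we can write
\[
K^2-3\chi+5=6a-2b-\tau,\qquad a\geq0,\quad b\in\{0,1,2\},\quad\tau\in\{1,2\}.
\]
Put $n=\chi+a-2b-\tau+1$. Then $3(n-3a-2b)=6\chi-K^2-14b-4\tau-2\geq4$, so that
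\begin{equation}\label{Room}
n-2\geq3a+2b .
\end{equation}

Call a \emph{block} a double cover of the line branched over $\{0,4\}$ or over $\{0,\infty\}$. In a block, the preimage of an arc from $4$ to $\infty$ is a path with two edges. Its middle vertex has index $2$ and its ends have index $1$. Take $n$ blocks, alternately of the two kinds, and label the path in the $i$-th block $x_{i-1}x_ix_{i+1}$. Join the $i$-th block to the next one along $x_ix_{i+1}$. The points $x_0,\dots,x_{n+1}$ then have indices
\[
1,\ 3,\ 4,\ \dots,\ 4,\ 3,\ 1 .
\]
By (\ref{Room}), among the $n-2$ points of index $4$ we can select $a$ triples and $b$ pairs of consecutive points, all disjoint. Using a second arc parallel to the first, we make the following additional joins.
\begin{itemize}
\item For a triple $x_{i-1},x_i,x_{i+1}$, join a new block with middle vertex $x_{i-1}$ along $x_{i-1}x_i$, and a new block with middle vertex $x_{i+1}$ along $x_ix_{i+1}$. All three indices become $6$.
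\item For a pair $x_i,x_{i+1}$, join the identity map along $x_ix_{i+1}$. Both indices become $5$.
\end{itemize}
The resulting cover $\varphi$ has degree $2n+4a+b$. Over $0$ it has $n+2a$ points of index $2$ and $b$ points of index $1$. Over $\{4,\infty\}$ it has $n+2+2a$ points, of which $3a$ have index $6$ and the others have index at most $5$.

The point $x_1$ has type $V_3$. So we can choose $h$ such that the starred points are all the points over $0$ and $\tau$ of the two points $x_0,x_{n+1}$. Lemmas \ref{Chi} and \ref{Table} give
\[
\chi_f=n-a+2b+\tau,\qquad e_f=9n-15a+20b+10\tau,\qquad c_f=2(n+2-a)+4b+2\tau=2\chi_f+4 .
\]
Hence $\chi(\OO_X)=\chi$ and $K_X^2=3n+3a+4b+2\tau-8=K^2$. There is a fiber of type $V_1^*$ and no multiple fiber, and we conclude by Lemma \ref{Criterion}.
\end{proof}

\subsection{Fibrations of genus five}

In this subsection $\Sigma=\{0,4,\infty\}$.

\begin{Proposition}\label{PropFive}
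Let $\varepsilon\in\{0,1\}$ and let $\varphi$ be a $\Sigma$-cover of degree $d$ such that:
\begin{itemize}
\item over $0$, there are $\nu$ points of index $1$, and the others have index $2$;
\item over $4$, there are $\beta$ points of index $4$, $\varepsilon$ of index $3$ and $\varepsilon$ of index $1$, and the others have index $2$;
\item over $\infty$, all indices are even and at most $12$, exactly $\alpha$ of them equal $12$, and at least $2-\varepsilon$ of them equal $2$.
\end{itemize}
Then there is a fibration $f\colon X\to\PP^1$ of genus $5$ with
\[
\chi(\OO_X)=d+\nu-2\alpha-2\beta+1+\varepsilon,\qquad K_X^2=5d+8\nu-2\alpha-7\beta-16-4\varepsilon ,
\]
which has a simply connected fiber, has exactly $\nu$ multiple fibers, and satisfies $c_f=2\chi_f+10$.
\end{Proposition}

\begin{proof}
Consider the equation
\[
y^2=h\,\varphi\,(z^6-\varphi^3)(z^6+\varphi^2z^3+\varphi^3).
\]
At a simple zero of $\varphi$ where $h$ has even order, this is the model $M$. Near any other point of the base we can write $\varphi=a^2$. Substituting $z=ax$ and rescaling $y$, we get
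\[
y^2=h\,(x^6-1)(x^6+ax^3+1).
\]
The form on the right has distinct roots unless $a=\pm2$ or $a=\infty$. Near $a=2$ it equals $(x^3-1)\,\xi\,(\xi^2+(a-2)x^3)$ with $\xi=x^3+1$. So a point of index $j$ over $4$ has type $3U_j$, and it is starred exactly when $h$ has odd order. Near $a=\infty$ the form equals $a(x^6-1)(x^3+a^{-1}(x^6+1))$, which has germs of type $V$ at $x=0$ and $x=\infty$. So a point of index $2j$ over $\infty$ has type $2V_j$, and it is starred exactly when the order of $h$ has the parity of $j+1$.

Let $r=\frac d2-2\beta-2\varepsilon$ be the number of points of index $2$ over $4$. We want $h$ to have even order over $0$. We also want the starred points to be the $r+\varepsilon$ points of index at most $2$ over $4$, together with $2-\varepsilon$ points of index $2$ over $\infty$. The number of odd orders that this prescribes is congruent modulo $2$ to $(r+\varepsilon)+\frac d2+(2-\varepsilon)$, which is even. Hence such an $h$ exists.

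All the singular fibers now appear in Lemma \ref{Table}, and at least one has type $(2V_1)^*$. We find $\sum\delta=88\nu+11d+22r+44$ and $\sum p=9\nu+3r+3\beta+2\alpha$. By (\ref{RH}) there are $\beta+2-\frac\nu2$ points over $\infty$. Therefore
\begin{align*}
\chi_f&=\tfrac5{44}\textstyle\sum\delta-\sum p=d+\nu-2\alpha-2\beta+5+\varepsilon,\\
e_f&=4\nu+(10r+3\beta+58\varepsilon)+\bigl(2d-22\alpha+22(2-\varepsilon)\bigr)=7d+4\nu-22\alpha-17\beta+44+16\varepsilon,\\
c_f&=4\nu+(4r+16\varepsilon)+4\bigl(\beta+2-\tfrac\nu2-\alpha\bigr)+6(2-\varepsilon)=2\chi_f+10 .
\end{align*}
The value of $K_X^2$ follows from (\ref{Noether}).
\end{proof}

\begin{Remark}\label{Parity}
Suppose that $\varphi$ satisfies the hypotheses with $\varepsilon=0$, and that the real segment $[4,\infty]$ has a lift whose two endpoints have index $2$. Join along this lift the double cover branched over $\{0,\infty\}$. The new cover has degree $d+2$ and satisfies the hypotheses with $\varepsilon=1$ and the same $\alpha,\beta,\nu$. The pair $(K_X^2,\chi(\OO_X))$ increases by $(6,3)$.
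\end{Remark}

\begin{proof}[Proof of Theorem \ref{GenusFive}]
In both parts $K^2\geq49$ and $\chi\geq2$. By Lemma \ref{Criterion}, it is enough to find a cover as in Proposition \ref{PropFive} that gives the required invariants, with $\nu=0$ in part i). Let $\varepsilon\in\{0,1\}$ be such that $\chi+\varepsilon$ is odd.

\medskip
i) The map $\psi(s)=(s+s^{-1})^2$ is a $\Sigma$-cover of degree $4$. It has index $2$ at the points $\pm i$ over $0$, at the points $\pm1$ over $4$, and at the points $0,\infty$ over $\infty$. We take $\varphi=\psi\circ\varphi'$, where $\varphi'$ is the $\psi^{-1}(\Sigma)$-cover given by the following word.

Let $\alpha\geq0$ and $\mu>\lambda\geq0$ be integers. Start with $5\alpha+\mu$ letters, the first being $\{0,1\}$, each made of one element of $\{0,\infty\}$ and one element of $\{1,-1\}$. The elements $1$ and $-1$ alternate at every step. The elements $0$ and $\infty$ form, alternately, $\alpha$ runs of length $5$ followed by $\mu$ runs of length $1$. Then insert the letter $\{0,\infty\}$ into $\lambda$ of the $\mu-1$ gaps between the last $\mu$ letters. After the insertion the short runs have length at most $3$.

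The first and the last sheet each contain an unramified point over $\{0,\infty\}$. So $\varphi$ satisfies the hypotheses of Proposition \ref{PropFive} with $\varepsilon=0$, the given $\alpha$, and
\[
\nu=0,\qquad\beta=5\alpha+\mu,\qquad d=4(5\alpha+\mu+\lambda+1).
\]
If we take $\gamma_1=[0,1]$ in Lemma \ref{Word}, the segment $[-\infty,-1]$ of the first sheet is a lift as in Remark \ref{Parity}. Applying that remark when $\chi$ is even, we obtain the invariants
\begin{equation}\label{SystemFive}
K^2=63\alpha+13\mu+20\lambda+4+6\varepsilon,\qquad\chi=8\alpha+2\mu+4\lambda+5+3\varepsilon .
\end{equation}

It remains to solve (\ref{SystemFive}) for the given pair. Eliminating $\mu$ gives $6\lambda-11\alpha=\frac12(13\chi-2K^2-57-27\varepsilon)$, and the right side is an integer. So (\ref{SystemFive}) has integer solutions $(\alpha,\mu,\lambda)$, and they form a progression with step $(6,-46,11)$. Take the first solution with $\alpha\geq0$ and $\lambda\geq0$. Then $\alpha\leq5$ or $\lambda\leq10$. The hypotheses read
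\begin{align*}
144&\leq2K^2-11\chi=4(\mu-\lambda)+38\alpha-47-21\varepsilon,\\
1568&\leq63\chi-8K^2=22(\mu-\lambda)+114\lambda+283+141\varepsilon .
\end{align*}
The first inequality gives $\mu>\lambda$ if $\alpha\leq5$, and the second gives $\mu>\lambda$ if $\lambda\leq10$.

\medskip
ii) Now let $\psi(v)=v^2+4$. It has index $2$ at $0$ and $\infty$, which lie over $4$ and $\infty$. It has index $1$ at $P=2i$ and $P'=-2i$, which lie over $0$. Consider the words
\begin{align*}
W_1&=\{\infty,0\}\{\infty,P\}\{\infty,0\}\{\infty,P\}\{\infty,0\}\{P,P'\},\\
W_2&=\{\infty,0\}\{\infty,P\}\{\infty,P'\}\{\infty,P\}\{\infty,0\}\{P,P'\},\\
W_3&=\{\infty,0\}\{P,P'\}.
\end{align*}
Let $\varphi=\psi\circ\varphi'$, where $\varphi'$ is given by the word $\{P,P'\}W_1^{n_1}W_2^{n_2}W_3^{n_3}$ with $n_1,n_2,n_3\geq0$. The runs of $0$, $P$ and $P'$ have length $1$, and those of $\infty$ have length $1$ or $5$. The points $0$ and $\infty$ are unramified on the first and on the last sheet. So Proposition \ref{PropFive} applies with $\varepsilon=0$. Remark \ref{Parity} also applies, provided that $\gamma_1$ is chosen disjoint from $[0,\infty]$.

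The first row below gives the values for the word $\{P,P'\}$ alone, and the other rows give the increment due to each $W_i$:
\[
\begin{array}{|c|cccc|cc|}
\hline
&d&\nu&\alpha&\beta&K^2&\chi\\ \hline
\{P,P'\}&4&0&0&0&4&5\\
W_1&12&4&1&3&69&8\\
W_2&12&2&1&2&60&8\\
W_3&4&0&0&1&13&2\\ \hline
\end{array}
\]
We therefore have to solve
\begin{equation}\label{SystemTop}
(K^2,\chi)=(4,5)+\varepsilon(6,3)+n_1(69,8)+n_2(60,8)+n_3(13,2).
\end{equation}
The number $N=\frac12(69\chi-8K^2-313-159\varepsilon)$ is an integer, and $N\geq\frac12(1592-472)=16\cdot35$. Hence $N=36n_2+17n_3$ for some integers $0\leq n_2\leq16$ and $n_3\geq0$. With these values, the linear form $69\chi-8K^2$ agrees on the two sides of (\ref{SystemTop}). Its kernel in $\mathbb{Z}^2$ is generated by $(69,8)$, so (\ref{SystemTop}) holds for some integer $n_1$. Finally,
\[
200\leq2K^2-13\chi=34n_1+16n_2-57-27\varepsilon\leq34n_1+199
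\]
shows that $n_1>0$.
\end{proof}

\subsection{Fibrations of genus four}

Let $\omega$ be a primitive cube root of unity. The nine lines
\[
(x^3-y^3)(y^3-z^3)(z^3-x^3)=0
\]
meet only in twelve triple points, four on each line. Let $S$ be the blow-up of $\PP^2$ at these points. The strict transforms of the lines are disjoint $(-3)$-curves, and their sum $\Lambda$ lies in $|-3K_S|$. Let $Z\to S$ be the cyclic triple cover branched along $\Lambda$. It is smooth, and since $K_S^2=-3$,
\[
\chi(\OO_Z)=\chi(\OO_S)+\chi(K_S)+\chi(2K_S)=1+1-2=0 .
\]

The conics through the four triple points $(1:0:0)$, $(0:1:0)$, $(\omega:\omega:1)$ and $(\omega^2:\omega^2:1)$ form the pencil
\[
xy+uxz+(1-u)yz+z^2=0,\qquad u\in\PP^1,
\]
which defines a morphism $S\to\PP^1$. Put
\[
T=\infty,\qquad Q_1=-\omega^2,\qquad Q_2=-\omega,\qquad C_1=-\tfrac13(1+5\omega),\qquad C_2=-\tfrac13(1+5\omega^2),
\]
and let $\Sigma$ be the set of these five points.

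\begin{Lemma}\label{Pencil}
The relatively minimal model $Y\to\PP^1$ of $Z\to\PP^1$ is a fibration of genus $4$. Its singular fibers are the following, and each has $c=2$.
\begin{itemize}
\item Over $T$: three smooth elliptic curves through an ordinary triple point. Here $e=4$.
\item Over $Q_1$ and $Q_2$: a chain $E+2E_0+E'$ of smooth elliptic curves meeting transversally, with $E_0^2=-1$. Here $e=4$.
\item Over $C_1$ and $C_2$: an irreducible curve with one ordinary cusp. Here $e=2$.
\end{itemize}
\end{Lemma}

\begin{proof}
The singular conics lie over $T$, $Q_1$ and $Q_2$. They are
\[
(x-y)z,\qquad(x-\omega z)(y-\omega^2z),\qquad(x-\omega^2z)(y-\omega z).
\]
They contain five of the nine lines and all the triple points. Of the other four lines, $x=z$ and $y=z$ are sections of $S\to\PP^1$, and $y=\omega x$ and $y=\omega^2x$ are bisections. So the general fiber of $Z$ is a triple cover of $\PP^1$ totally branched at six points, and it has genus $4$.

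On the line $y=\omega x$ the pencil cuts out $\omega x^2+(u+\omega(1-u))xz+z^2$. This form has a double root exactly for $u=Q_1$ and $u=C_1$. By conjugation, the other bisection is branched over $Q_2$ and $C_2$. Hence $\Lambda$ is transversal to all the smooth fibers of $S$, apart from one simple tangency over each $C_i$. There $Z$ has local equation $w^3=\xi^2-t$, which gives the cusp.

The fiber of $S$ over $T$ is reduced, and consists of a component of $\Lambda$ and three disjoint $(-1)$-curves meeting it. The fiber over $Q_i$ is a chain with self-intersections $-1,-3,-1,-3,-1$ and multiplicities $1,1,2,1,1$, whose $(-3)$-curves belong to $\Lambda$. Each of these $(-1)$-curves meets $\Lambda$ transversally at three points, so it is covered by an elliptic curve of self-intersection $-3$. The five vertical components of $\Lambda$ are covered by rational $(-1)$-curves. Contracting the latter gives the stated fibers.
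\end{proof}

\begin{Proposition}\label{PropFour}
Let $\varphi$ be a $\Sigma$-cover of degree $d$ such that:
\begin{itemize}
\item over $\{C_1,C_2\}$, there are $\alpha$ points of index $6$, the others have index $1$ or $2$, and at least three have index $1$;
\item over $\{Q_1,Q_2\}$, there are $\beta$ points of index $2$, and the others have index $1$;
\item over $T$, there are $\gamma$ points of index $3$, and the others have index $1$.
\end{itemize}
Then there is a fibration $f\colon X\to\PP^1$ of genus $4$ with
\[
\chi(\OO_X)=3d-\alpha-\beta-\gamma+4,\qquad K_X^2=20d-\alpha-6\beta-3\gamma ,
\]
which has a simply connected fiber, has no multiple fiber, and satisfies $c_f=2\chi_f+8$.
\end{Proposition}

\begin{proof}
\emph{Step 1: base change.} Let $W$ be the pull-back of $Y\to\PP^1$ by $\varphi$, and let $f'\colon X'\to\PP^1$ be its relatively minimal smooth model. The first higher direct image of $\OO_Y$ has rank $4$, and it has degree $-3$ because $\chi(\OO_Y)=0$. Flat base change gives $\chi(\OO_W)=3d-3$. We examine the ramification points of $\varphi$.
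\begin{itemize}
\item Index $2$ over $C_i$. The surface $W$ has a point $A_2$. The resolved fiber has $e=4$ and $c=2$, and $\chi(\OO)$ is unchanged.
\item Index $6$ over $C_i$. The surface $W$ has the simple elliptic singularity $w^3=\xi^2-t^6$. The resolved fiber is a curve of genus $3$ with an elliptic tail. So $e=1$ and $c=0$, and $\chi(\OO)$ drops by $1$.
\item Index $3$ over $T$. The surface $W$ has the simple elliptic singularity $\xi\eta(\xi+\eta)=t^3$. The resolved fiber is an elliptic curve with three elliptic tails. So $e=3$ and $c=0$, and $\chi(\OO)$ drops by $1$.
\item Index $2$ over $Q_i$. Near the fiber, $W$ is the double cover of $Y$ branched along $E+2E_0+E'$. Its normalization $\widetilde W$ is the smooth double cover branched along $E+E'$. The new fiber is a curve of genus $2$ with two elliptic tails, so $e=2$ and $c=0$. The quotient $\OO_{\widetilde W}/\OO_W\cong\OO_{E_0}(E_0)$ has Euler characteristic $-1$, so $\chi(\OO)$ drops by $1$.
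\end{itemize}
None of these fibers is multiple or contains a rational $(-1)$-curve. Using (\ref{RH}) we get
\[
\chi_{f'}=3d-\alpha-\beta-\gamma,\qquad e_{f'}=16d-11\alpha-6\beta-9\gamma,\qquad c_{f'}=2(3d+2-\alpha-\beta-\gamma).
\]

\emph{Step 2: a cubic twist.} Write $\mathbb{C}(Z)=\mathbb{C}(S)(\sqrt[3]{\ell})$, where ${\rm div}(\ell)\equiv\Lambda\bmod3$. Let $t_1,t_2,t_3$ be points of index $1$ over $\{C_1,C_2\}$. Let $h$ be a rational function on the base with ${\rm div}(h)\equiv t_1+t_2+t_3\bmod3$. We define $f\colon X\to\PP^1$ as the relatively minimal model of the cover $w^3=h\ell$ of $S\times_{\PP^1}\PP^1$. Away from the $t_i$ the function $h$ is locally a cube, so $f$ and $f'$ have the same fibers there.

Over $t_i$ the new triple cover has four singular points $w^3=t\xi$, of type $A_2$, and one singular point $w^3=t(\xi^2-t)$, of type $E_6$. Its fiber is supported on a copy of $\PP^1$, on which the canonical class is positive. So the minimal resolution is relatively minimal there, and its fiber is simply connected with $15$ components. A simply connected fiber is not multiple \cite[III.8]{BHPV}. This fiber has $c=8$ and $e=22$. Thus
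\[
e_f=e_{f'}+60,\qquad c_f=c_{f'}+18 .
\]

To compare $\chi_f$ with $\chi_{f'}$, take a smooth model $S'$ of $S\times_{\PP^1}\PP^1$ that is unchanged near the fibers over the $t_i$, and on which the branch locus has normal crossings elsewhere. The normalizations of $S'$ in $\mathbb{C}(X')$ and in $\mathbb{C}(X)$ have only quotient singularities, so they compute $\chi(\OO_{X'})$ and $\chi(\OO_X)$. For the first of them, the direct image of the structure sheaf is $\OO\oplus L_1^{-1}\oplus L_2^{-1}$, where $L_j$ is numerically the fractional part of $\frac j3{\rm div}(\ell)$. If $\Gamma$ is a fiber of $S'\to\PP^1$, then $L_j\Gamma=2j$. Replacing $\ell$ by $h\ell$ replaces $L_j$ by $L_j+j\Gamma$. By Riemann--Roch, this increases $\chi(L_j^{-1})$ by
\[
jL_j\Gamma+\tfrac j2K_{S'}\Gamma=2j^2-j .
\]
Hence $\chi_f=\chi_{f'}+1+6$. The assertions now follow from Step 1 and (\ref{Noether}).
\end{proof}

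\begin{proof}[Proof of Theorem \ref{GenusFour}]
We use four $\Sigma$-covers $B_d$ of degree $d$, all unramified over $C_1$ and $C_2$:
\begin{itemize}
\item $B_1$ is the identity;
\item $B_2$ is the double cover branched over $Q_1$ and $Q_2$;
\item $B_6$ is the Galois cover with group $S_3$ and indices $2,2,3$ over $Q_1,Q_2,T$;
\item $B_3$ is the quotient of $B_6$ by a transposition.
\end{itemize}
The values of $(\beta,\gamma)$ for $B_1,B_2,B_3,B_6$ are $(0,0)$, $(2,0)$, $(2,1)$, $(6,2)$. We will join $n_d$ copies of each $B_d$ along arcs from $C_1$ to $C_2$, creating $2a$ points of index $6$. Proposition \ref{PropFour} then gives the invariants
\begin{equation}\label{SystemFour}
(K^2,\chi)=(0,4)+n_1(20,3)+n_2(28,4)+n_3(45,6)+n_6(78,10)-a(2,2).
\end{equation}

\emph{Choice of the parameters.} Choose $n_1\in\{0,1\}$ with $n_1\equiv\chi\bmod2$. Then choose $n_3\in\{0,1,2,3\}$ with $3n_3\equiv K^2-7\chi+n_1\bmod4$. The vector
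\[
(K^2,\chi)-(0,4)-n_1(20,3)-n_3(45,6)
\]
is integral in the coordinates $\bigl(\frac14(K^2-7\chi),\frac12\chi\bigr)$. In these coordinates the coefficients of $n_2$, $n_6$ and $a$ in (\ref{SystemFour}) are $(0,2)$, $(2,5)$ and $(3,-1)$, and these vectors generate $\mathbb{Z}^2$. So (\ref{SystemFour}) has integer solutions $(n_2,n_6,a)$, which form a progression with step $(17,-6,4)$. Take the first solution with $n_2\geq0$ and $a\geq0$. Then $a\leq3$ or $n_2\leq16$.

Put $m=n_1+n_2+n_3+n_6$. We claim that
\begin{equation}\label{Claim}
n_6\geq0,\qquad n_3+n_6\geq1,\qquad m>5a .
\end{equation}
The hypotheses of the theorem read
\begin{align}
10&\leq K^2-7\chi=-n_1+3n_3+8n_6+12a-28,\label{Low}\\
720&\leq97\chi-12K^2=34(m-5a)+17n_1+18n_2+8n_3+388 .\label{High}
\end{align}
If $a\geq4$, then $n_2\leq16$, and (\ref{High}) gives $34(m-5a)\geq3$. So $m>5a\geq20\geq n_1+n_2+n_3$, whence $n_6\geq1$. If $a\leq3$, then (\ref{Low}) gives $3n_3+8n_6\geq2$, so $n_6\geq0$ and $n_3+n_6\geq1$. In this case (\ref{High}) gives $52m\geq332+170a>260a$. This proves (\ref{Claim}).

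\emph{Construction of the cover.} Put the $m$ covers in a row, with $B_1$ first if it occurs. Fix an arc from $C_1$ to $C_2$. Its lifts to each $B_d$ are pairwise disjoint. We join consecutive covers along lifts of this arc or of a nearby parallel copy of it.

Since $m-1\geq5a$, we can divide the first $5a$ joins into $a$ groups of five consecutive joins. A cover lying between two joins of the same group uses two parallel lifts with the same endpoints. Every other intermediate cover uses two disjoint lifts, which is possible because its degree is at least $2$. Each group then produces one point of index $6$ over each $C_i$, and each remaining join produces one point of index $2$ over each $C_i$.

By (\ref{Claim}), the total degree is $2m-n_1+n_3+4n_6\geq2m$. The joins involve at most $2m-2$ of the points over each $C_i$, so at least four points over $\{C_1,C_2\}$ remain unramified. Hence Proposition \ref{PropFour} applies. Since $K^2\geq25$ and $\chi\geq2$, Lemma \ref{Criterion} finishes the proof.
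\end{proof}

\section{Slopes and Horikawa surfaces}\label{Last}

\begin{proof}[Proof of Corollary \ref{Slopes}]
If $\chi\geq720$, then $8\chi\leq\frac{97}{12}\chi-60$, and Theorem \ref{Main}, i) applies. Only finitely many admissible pairs have $\chi<720$.

Now let $r$ be a rational number in $[2,\frac{69}{8})$, and let $\chi$ be a sufficiently large multiple of its denominator. Then $(r\chi,\chi)$ satisfies the hypotheses of Theorem \ref{Main}, ii). If $r<\frac{97}{12}$, it also satisfies those of Theorem \ref{Main}, i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Horikawa}]
For $\chi\geq4$ we have $2\chi-5\leq3\chi-9$, so Theorem \ref{GenusTwo} applies. The only other admissible pair on this line is $(1,3)$. It is realized by a surface with maximal Picard number by \cite[Theorem 3]{BL1}.
\end{proof}

\begin{Remark}\label{Open}
We do not claim that the slopes in Theorem \ref{Main} are optimal, and we have not tried to optimize the additive constants. Two questions are left unanswered.
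\begin{itemize}
\item Do the slopes of minimal surfaces of general type with maximal Picard number have an accumulation point greater than $\frac{69}{8}$? In particular, are they dense in $[2,9]$?
\item Can $\frac{97}{12}$ be replaced by $\frac{69}{8}$ in the simply connected case? The fibrations that approach $\frac{69}{8}$ in Theorem \ref{GenusFive}, ii) have many double fibers, so their fundamental groups are infinite.
\end{itemize}
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AS} D. Arapura and P. Solapurkar. A new class of surfaces with maximal Picard number. arXiv:1406.2143, 2014.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven. \emph{Compact complex surfaces}. Second edition, Springer-Verlag, Berlin, 2004.

\bibitem{Bea} A. Beauville. Some surfaces with maximal Picard number. \emph{J. \'Ec. polytech. Math.}, 1:101--116, 2014.

\bibitem{BL1} N. Bin and V. Lorenzo. Surfaces of general type with maximal Picard number near the Noether line. arXiv:2306.15241, 2023.

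\bibitem{BL2} N. Bin and V. Lorenzo. Infinitely many new sequences of surfaces of general type with maximal Picard number converging to the Severi line. arXiv:2411.11881, 2024.

\bibitem{Che} Z. Chen. On the geography of surfaces. Simply connected minimal surfaces with positive index. \emph{Math. Ann.}, 277:141--164, 1987.

\bibitem{DM} P. Deligne and G. D. Mostow. Monodromy of hypergeometric functions and non-lattice integral monodromy. \emph{Publ. Math. IH\'ES}, 63:5--89, 1986.

\bibitem{FGP} P. Frediani, A. Ghigi and M. Penegini. Shimura varieties in the Torelli locus via Galois coverings. arXiv:1402.0973, 2014.

\bibitem{Hir} F. Hirzebruch. Chern numbers of algebraic surfaces: an example. \emph{Math. Ann.}, 266:351--356, 1984.

\bibitem{Per} U. Persson. Horikawa surfaces with maximal Picard numbers. \emph{Math. Ann.}, 259:287--312, 1982.

\bibitem{Shi} T. Shioda. On elliptic modular surfaces. \emph{J. Math. Soc. Japan}, 24:20--59, 1972.

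\bibitem{Sol} P. Solapurkar. Some new surfaces of general type with maximal Picard number. arXiv:1611.00470, 2016.

\bibitem{Xia} G. Xiao. $\pi_1$ of elliptic and hyperelliptic surfaces. \emph{Internat. J. Math.}, 2:599--615, 1991.

\end{thebibliography}
\end{document}
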